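\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Result}[Theorem]{Result}
\newtheorem{Construction}{Construction}
\newenvironment{Proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medbreak}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}

\title{Extending Veronesean dual arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klein, Schillewaert and Storme \cite{KSS} showed that a dual arc which satisfies the axioms for the tangent spaces of a quadric Veronesean, but lacks a few elements, can be completed. We give a short, self-contained proof. It does not use the classification of the dual arcs of full size, and it allows a slightly larger deficiency.
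\end{abstract}

A large part of a classical configuration in a finite projective space often determines the whole. The extension theorem of \cite{KSS} is a statement of this kind for the tangent spaces of the quadric Veronesean. Its original proof recovers the missing spaces one at a time and then applies a characterisation by Thas and Van Maldeghem \cite{TVM}.

Here we recover the multiplication of linear forms instead. Any two elements of the dual arc, other than a possible nucleus, turn out to be related by a linear map that respects their intersections with the remaining elements. These maps fit together into a symmetric bilinear map, which displays all the missing elements at once.

Section~\ref{s:def} fixes the notation and describes the Veronesean dual arc. Section~\ref{s:known} recalls the earlier theorems and says what we take from their proofs. Section~\ref{s:main} contains our result (Theorem~\ref{T:main}) and its proof.

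\section{Definitions and constructions}\label{s:def}

Throughout, $n\geq 2$, $\theta=\frac{q^{n+1}-1}{q-1}$, and $W$ is a vector space of dimension $\binom{n+2}{2}$ over $\mathbb{F}_q$, so that $PG(W)=PG(\frac{n(n+3)}{2},q)$. We treat projective subspaces as subspaces of $W$ and write $+$ for their span. The words point, line, plane and $n$-space have their projective meaning, whereas $\dim$ denotes vector space dimension.

\begin{Definition}
A \emph{dual arc} is a set of $n$-spaces such that any two meet in exactly one point and no point is on three of them. It is \emph{regular} if it spans the ambient space and each element is spanned by its intersections with the others. A spanning dual arc with $\theta+1$ elements is a \emph{dual hyperoval}. A point of an element that is on no other element is a \emph{contact point}.
\end{Definition}

In the language of \cite{KSS}, a dual arc in $PG(W)$ is a generalised dual arc of order $1$ with parameters $(\frac{n(n+3)}{2},n,0)$. We describe the standard example by polynomials, as in \cite{KS}.

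\begin{Construction}\label{cons}
Let $V$ be the space of linear forms in $e_0,\ldots,e_n$ over $\mathbb{F}_q$, and let $S^2V$ be the space of quadratic forms. The \emph{Veronesean dual arc} in $PG(S^2V)$ is
$$\D=\{vV\mid 0\neq v\in V\}.$$
For $q$ even, its \emph{nucleus} is the $n$-space $N_0=\{v^2\mid v\in V\}=\langle e_0^2,\ldots,e_n^2\rangle$.
\end{Construction}

By unique factorisation, $vV\cap wV=\langle vw\rangle$ for independent $v$ and $w$, and $\D$ is a regular dual arc of size $\theta$. The only contact point of $vV$ is $\langle v^2\rangle$. Hence $\D\cup\{N_0\}$ is a dual hyperoval when $q$ is even.

\section{Known results}\label{s:known}

Bose \cite{Bose} observed that a set of lines of $PG(2,q)$, no three concurrent, has at most $q+2$ members, with equality only for even $q$. Indeed, one member meets the others in distinct points. In the case of equality every point is on $0$ or $2$ members, so a line outside the set splits the members into pairs.

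The results in higher dimension concern sets $\F$ of $n$-spaces of $PG(W)$ subject to the following conditions.
\begin{enumerate}[(1)]
\item Two distinct elements of $\F$ have exactly one common point.
\item No point is on three elements of $\F$.
\item $\F$ spans $PG(W)$.
\item If a subset of $\F$ does not span $PG(W)$, then its span has projective dimension $\frac{i(2n-i+3)}{2}-1$ for an integer $i$ with $0\leq i\leq n$.
\item For even $q$, the span of some two elements of $\F$ contains a third.
\end{enumerate}
Thas and Van Maldeghem, generalising work of Tallini \cite{Tallini} on planes in $PG(5,q)$, settled the case $|\F|=\theta$.

\begin{Result}[\cite{TVM}]\label{R:TVM}
If $\F$ satisfies (1)--(5) and $|\F|=\theta$, then $\F$ is projectively equivalent to $\D$ or, for $q$ even, to a subset of $\D\cup\{N_0\}$.
\end{Result}

\begin{Result}[{\cite[Theorem 13]{KSS}}]\label{R:KSS}
Let $\F$ satisfy (1)--(5) and let $|\F|=\theta-\delta$, where $0\leq\delta\leq\frac{q-7}{2}$ if $q$ is odd and $0\leq\delta\leq\frac{q-8}{2}$ if $q$ is even. Then $\F$ lies in a regular dual arc of size $\theta$, which for even $q$ lies in a dual hyperoval.
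\end{Result}

The assumption $n\geq2$ is tacit in \cite{KSS}. It is needed, as the dual of a complete $21$-arc of $PG(2,25)$ shows \cite{FHT}.

The only earlier proof of Result~\ref{R:KSS} known to us is the original one. It starts, in the manner of \cite{TVM}, by studying the spans of two elements and the planes on which $\F$ induces many lines, and uses them to isolate the nucleus. We keep this opening, including its parity argument. Lemmas~\ref{l:long}--\ref{l:lines} below are versions of facts found in \cite{KSS}, and the concurrency in Corollary~\ref{c:points} also appears there. We derive these lemmas from a single dichotomy, Lemma~\ref{l:dich}. Viewing the planes as the blocks of a $3$-design is familiar from the exceptional even case, see \cite{DelFra,TVM}.

The new steps are Lemmas~\ref{l:map} and~\ref{l:coord}. They replace the reduction to $PG(5,q)$, the reguli, the completion of projective planes with holes, the construction of a missing element for each parity of $q$, the induction on $\delta$, and the appeal to Result~\ref{R:TVM}. From this section we use only the observation of Bose.

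\section{The case $\delta\leq(q-4)/2$}\label{s:main}

The following theorem contains Result~\ref{R:KSS}, and also Result~\ref{R:TVM} for $q\geq4$.

\begin{Theorem}\label{T:main}
Let $\F$ satisfy (1)--(5) and let $|\F|=\theta-\delta$ with $0\leq\delta\leq\frac{q-4}{2}$. Then $W$ can be identified linearly with $S^2V$ in such a way that $\F\subseteq\D$ if $q$ is odd, and $\F\subseteq\D\cup\{N_0\}$ if $q$ is even. In particular, $\F$ lies in a regular dual arc of size $\theta$, which for even $q$ lies in a dual hyperoval.
\end{Theorem}

Put $k=q-\delta$. The hypothesis on $\delta$ gives
\begin{equation}\label{e:k}
2k\geq q+4\qquad\text{and}\qquad k\geq4 .
\end{equation}
For distinct $a,b\in\F$, write $P_{ab}=a\cap b$. Every element has exactly $\delta+1$ contact points, so every line of $a$ contains at least $k$ points of the form $P_{ab}$.

Property (4) enters only through the following consequence, for distinct $a,b,c\in\F$:
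\begin{equation}\label{e:line}
\text{if } c\not\subseteq a+b,\quad\text{then}\quad c\cap(a+b)=P_{ca}+P_{cb}.
\end{equation}
Indeed, the intersection contains this line. If it were larger, $\dim(a+b+c)$ would lie strictly between $2n+1$ and $3n$, which (4) forbids.

\begin{Definition}
Let $a,b,c$ be distinct elements of $\F$.
\begin{itemize}
\item The \emph{block} $B(a,b)$ is the set of elements of $\F$ contained in $a+b$. It is \emph{short} if it equals $\{a,b\}$, and \emph{long} otherwise.
\item The \emph{circle} $C(a,b,c)$ is the set of elements of $\F$ containing a line of $P_{ab}+P_{ac}+P_{bc}$.
\item The \emph{trace} $T_c(a,b)$ is the set of all $d\in\F\setminus\{c\}$ such that $P_{cd}$ is on the line $P_{ca}+P_{cb}$.
\end{itemize}
\end{Definition}

A trace has at least $k$ and at most $q+1$ elements. In Construction~\ref{cons} the blocks correspond to the lines of $PG(V)$. If the nucleus is added, it forms a short block with each other element.

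\begin{Lemma}\label{l:basic}
Let $x,a,b$ be distinct elements of $\F$.
\begin{enumerate}[(i)]
\item Any two elements are in a unique block, and a block has at most $q+1$ elements. If $x\notin B(a,b)$, then $B(a,b)\subseteq T_x(a,b)$.
\item Any three elements are in a unique circle, and a circle has at most $q+2$ elements, with equality only for even $q$. Also $C(x,a,b)\setminus\{x\}\subseteq T_x(a,b)$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
(i) Any two elements span a space of dimension $2n+1$, which gives uniqueness. The inclusion follows from (\ref{e:line}). It implies the bound, since $a+b\neq W$ and so some $x$ lies outside $B(a,b)$.

(ii) The space $\pi=P_{xa}+P_{xb}+P_{ab}$ is a plane, as otherwise $a$ and $b$ would share a line. Each of $x,a,b$ contains a line of $\pi$, so by (1) no element contains $\pi$. Thus the elements of $C(x,a,b)$ meet $\pi$ in distinct lines, no three concurrent, and Bose's bound applies. Since lines of $\pi$ meet, $P_{cd}$ lies in $\pi$ for all distinct $c,d$ in the circle. Hence any three of its elements determine $\pi$ again, and each $P_{xc}$ is on the line $x\cap\pi=P_{xa}+P_{xb}$.
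\end{Proof}

Blocks and circles are therefore two sources of collinear points in $x$. The next lemma shows that there is no other.

\begin{Lemma}\label{l:dich}
The trace $T_x(a,b)$ is contained in $B(a,b)$ or in $C(x,a,b)$.
\end{Lemma}
\begin{Proof}
Suppose that $T_x(a,b)\not\subseteq B(a,b)$, and take any $c\in T_x(a,b)\setminus B(a,b)$. The point $P_{xc}$ lies in $c$ and in $P_{xa}+P_{xb}\subseteq a+b$, so it is on $P_{ca}+P_{cb}$ by (\ref{e:line}). Since $a\notin B(b,c)$, we find in the same way that $P_{xa}$ is on $P_{ab}+P_{ac}$. Hence $x\in C(a,b,c)$, and so $c\in C(x,a,b)$.

Now fix such a $c$, and let $d\neq a$ be in $T_x(a,b)\cap B(a,b)$. Then $d\in T_x(a,c)\setminus B(a,c)$, and the preceding argument gives $d\in C(x,a,c)=C(x,a,b)$.
\end{Proof}

\begin{Lemma}\label{l:long}
A long block has at least $k$ elements.
\end{Lemma}
\begin{Proof}
Let $a,b,c$ be distinct elements of a block $L$. As $|\F|\geq q^2+q+1-\delta>2q+3$, there is an $x$ outside $L\cup C(a,b,c)$. Then $c$ is in $T_x(a,b)$ but not in $C(x,a,b)$. By Lemma~\ref{l:dich}, $T_x(a,b)\subseteq L$.
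\end{Proof}

We next show that short blocks behave as they do in $\D\cup\{N_0\}$.

\begin{Lemma}\label{l:short}
If $B(a,b)$ is short, then $q$ is even, and $B(a,x)\cup B(b,x)\subseteq C(a,b,x)$ for every $x\neq a,b$.
\end{Lemma}
\begin{Proof}
For $x\neq a,b$, the trace $T_x(a,b)$ is too large to lie in $B(a,b)$. So it lies in $C(a,b,x)$, and every circle through $a$ and $b$ has at least $k+1$ elements. We claim that
$$T_a(b,x)=C(a,b,x)\setminus\{a\}.$$
Otherwise there is a $y\in T_a(b,x)$ outside $C(a,b,x)$. The circles $C(a,b,x)$ and $C(a,b,y)$ share only $a$ and $b$, and apart from $a$ both lie in $T_a(b,x)=T_a(b,y)$. This gives $2k-1\leq q+1$, contrary to (\ref{e:k}).

Since $a\notin B(b,x)$, we obtain $B(b,x)\subseteq T_a(b,x)\subseteq C(a,b,x)$, and symmetrically $B(a,x)\subseteq C(a,b,x)$. Finally, $a$ has at least $q+1>\delta+1$ lines through $P_{ab}$, so one of them has no contact point. Its trace has $q+1$ elements. The claim then yields a circle with $q+2$ elements, so $q$ is even.
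\end{Proof}

\begin{Lemma}\label{l:nucleus}
If there is a short block, then there is an $N\in\F$ such that the short blocks are exactly the pairs containing $N$. Every long block lies in a circle through $N$.
\end{Lemma}
\begin{Proof}
Write $a\sim b$ if $a=b$ or $B(a,b)$ is long. This is an equivalence relation. For if $a\sim x\sim b$ and $B(a,b)$ is short, then $C(a,b,x)$ contains two long blocks by Lemma~\ref{l:short}, so $2k-1\leq q+2$, contrary to (\ref{e:k}).

Since $q$ is even, (5) provides a long block $L$. Let $\G$ be the equivalence class containing $L$. As there is a short block, $\G\neq\F$. By Lemma~\ref{l:short}, for every $b\notin\G$ and every block $M\subseteq\G$, the set $M\cup\{b\}$ lies in a circle. In particular $L$ lies in a circle $K$. This circle is unique because $|L|\geq3$, so $\F\setminus\G\subseteq K$.

Suppose that $\F\setminus\G$ contains two elements $b$ and $b'$. Fix $a\in L$. For any $x\in\G\setminus\{a\}$, the unique circle containing $B(a,x)$ contains $a$, $b$ and $b'$, so it is $K$. Thus $\F=K$, which is absurd since $|K|\leq q+2$. So $\F\setminus\G$ consists of a single element $N$, and both assertions follow.
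\end{Proof}

\noindent{\bf Remark.} Put $\G=\F\setminus\{N\}$ if there is a short block, and $\G=\F$ otherwise. From here on, ``block'' means long block. Each block lies in $\G$, and any two elements of $\G$ are in a block. The set $\G$ still spans $W$, because $N$, if present, is spanned by the points $P_{Na}$. Traces are still taken in $\F$.
\medskip

\begin{Lemma}\label{l:lines}
Let $x\in\G$ and let $M$ be a block. The points $P_{xa}$, $a\in M\setminus\{x\}$, span a line $\ell_x(M)$. For $a\in\G\setminus\{x\}$, the point $P_{xa}$ is on $\ell_x(M)$ only if $a\in M$.
\end{Lemma}
\begin{Proof}
We first show that distinct $a,b,c\in\G\setminus\{x\}$ are in a common block whenever $P_{xa},P_{xb},P_{xc}$ are collinear. If not, two of the three blocks $B(a,b)$, $B(a,c)$, $B(b,c)$ miss $x$. Both lie in $T_x(a,b)$, so $2k-1\leq q+1$, contrary to (\ref{e:k}).

It remains to see that $\ell_x(M)$ is a line. Suppose that $P_{xa},P_{xb},P_{xc}$ are not collinear for some $a,b,c\in M\setminus\{x\}$. Each of $T_x(a,b)$ and $T_x(a,c)$ contains at least $k-1$ elements of $\G$, all of which are in $M$ by the first step. These traces share only $a$, and $x\in M$ by (\ref{e:line}). Hence $|M|\geq 2k-2>q+1$, a contradiction.
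\end{Proof}

In Construction~\ref{cons}, two elements $vV$ and $v'V$ are related by the linear map $vu\mapsto v'u$. We now find this map inside $\G$. Projection from a third element of their block determines it modulo a point, and two such projections determine it completely.

\begin{Lemma}\label{l:map}
For distinct $x,y\in\G$ there is a linear isomorphism $\varphi\colon x\to y$ with $\varphi(\ell_x(M))=\ell_y(M)$ for every block $M$.
\end{Lemma}
\begin{Proof}
As $k\geq4$, the block $L=B(x,y)$ contains two further elements $z$ and $w$. Put
$$X=\ell_x(L)=P_{xz}+P_{xw},\qquad Y=\ell_y(L)=P_{yz}+P_{yw}.$$
Since $x+z=y+z$, projection from $z$ is a surjective linear map
$$\psi_z\colon x\longrightarrow (y+z)/z\cong y/P_{yz}$$
with kernel $P_{xz}$. For $a\in\G\setminus\{x,y,z\}$, the points $P_{ax},P_{ay},P_{az}$ are distinct and lie on the line $\ell_a(L)$. Therefore
\begin{equation}\label{e:psi}
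\psi_z(P_{xa})=(P_{ya}+P_{yz})/P_{yz}.
\end{equation}
Taking $a=w$ shows that $\psi_z(X)=Y/P_{yz}$, so $\psi_z$ induces an isomorphism $x/X\to y/Y$. The same holds for the projection $\psi_w\colon x\to y/P_{yw}$.

A plane of $x$ through $X$ has $q^2>\delta+2$ points off $X$, so it equals $X+P_{xa}$ for some $a\in\G\setminus L$. By (\ref{e:psi}), both induced isomorphisms send $(X+P_{xa})/X$ to $(Y+P_{ya})/Y$. They thus agree on every point of $PG(x/X)$ and differ by a nonzero scalar. Multiply $\psi_w$ by a scalar to make them equal.

For $u\in x$, we now have a coset $\psi_z(u)$ of $P_{yz}$ and a coset $\psi_w(u)$ of $P_{yw}$ inside the same coset of $Y=P_{yz}\oplus P_{yw}$. They have exactly one vector in common, which we call $\varphi(u)$. The map $\varphi$ is linear with kernel $P_{xz}\cap P_{xw}=0$, and $\varphi(X)=Y$. For $a\in\G\setminus L$ the point $P_{ya}$ is not on $Y$, so (\ref{e:psi}) gives
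$$\varphi(P_{xa})\subseteq(P_{ya}+P_{yz})\cap(P_{ya}+P_{yw})=P_{ya}.$$
Every block $M\neq L$ has two elements outside $L$, so $\varphi(\ell_x(M))=\ell_y(M)$ for these blocks too.
\end{Proof}

\begin{Corollary}\label{c:points}
For $x\in\G$, the lines $\ell_x(M)$ with $x\in M$ have exactly one common point, which we denote by $P_{xx}$. There are a vector space $V$ of dimension $n+1$, distinct points $\langle v_a\rangle$ of $PG(V)$ and linear isomorphisms $\varphi_a\colon V\to a$, for $a\in\G$, such that
\begin{equation}\label{e:sym}
\langle\varphi_a(v_b)\rangle=P_{ab}=\langle\varphi_b(v_a)\rangle\qquad\text{for all }a,b\in\G.
\end{equation}
\end{Corollary}
\begin{Proof}
Each $a\in\G$ is in at least two blocks, and by Lemma~\ref{l:lines} different blocks give different lines of $x$. So $P_{xa}=\bigcap_{M\ni a}\ell_x(M)$ for $a\neq x$. Define $P_{xx}$ by the same formula. The map of Lemma~\ref{l:map} then satisfies $\varphi(P_{xa})=P_{ya}$ for every $a\in\G$. In particular $P_{xx}=\varphi^{-1}(P_{yx})$ is a point.

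Fix $x\in\G$, put $V=x$, and let $v_a$ span $P_{xa}$. Take for $\varphi_a$ the map $x\to a$ of Lemma~\ref{l:map}, or the identity if $a=x$. Then (\ref{e:sym}) holds. If $a\neq b$ and $c$ is a third element of $\G$, then $P_{ca}\neq P_{cb}$, so $\langle v_a\rangle\neq\langle v_b\rangle$.
\end{Proof}

The last step is a comparison of coefficients. This is where the exact dimension of $W$ is used.

\begin{Lemma}\label{l:coord}
The space $W$ can be identified linearly with $S^2V$ so that $a=v_aV$ for all $a\in\G$, and $N=N_0$ if $\G\neq\F$.
\end{Lemma}
\begin{Proof}
The points $\langle v_a\rangle$ are all but at most $\delta+1$ points of $PG(V)$. So we can choose $a_0,\ldots,a_n\in\G$ such that the vectors $e_i=v_{a_i}$ form a basis of $V$. Write $v_d=\sum_j d_je_j$ for $d\in\G$, and call $d$ \emph{generic} if no $d_j$ is zero. There are $(q-1)^n$ points without zero coordinate, and a hyperplane contains at most $(q-1)^{n-1}$ of them. The difference is at least $(q-1)(q-2)>\delta+1$. Hence the vectors $v_d$ with $d$ generic span $V$.

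By (\ref{e:sym}) there are nonzero scalars $\lambda_i(d)$ with $\varphi_d(e_i)=\lambda_i(d)\varphi_{a_i}(v_d)$. Multiplying any $\varphi_a$ by a nonzero scalar preserves (\ref{e:sym}). Fix a generic $c$, and scale the maps $\varphi_{a_i}$ so that $\lambda_i(c)=1$ for all $i$. With $E_{ij}=\varphi_{a_i}(e_j)$ we have
\begin{equation}\label{e:expand}
\varphi_d(e_i)=\lambda_i(d)\sum_j d_jE_{ij}\qquad(d\in\G).
\end{equation}
As $\G$ spans $W$, so do the vectors $E_{ij}$. By (\ref{e:sym}), $E_{ji}$ is a multiple of $E_{ij}$. Since $\dim W=\binom{n+2}{2}$, the $E_{ij}$ with $i\leq j$ form a basis of $W$.

For each generic $d\neq c$, scale $\varphi_d$ so that $\varphi_d(v_c)=\varphi_c(v_d)$. No $a_i$ is generic, so this does not change the $E_{ij}$. By (\ref{e:expand}),
$$\sum_{i,j}\lambda_i(d)\,c_id_jE_{ij}=\sum_{i,j}d_ic_jE_{ij}.$$
The coefficients of $E_{ii}$ give $\lambda_i(d)=1$. For $i<j$, the terms in $\langle E_{ij}\rangle$ then give
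$$(c_id_j-c_jd_i)(E_{ij}-E_{ji})=0 .$$
The generic $v_d$ span $V$, so the first factor is nonzero for some generic $d$. Thus $E_{ij}=E_{ji}$.

Identify $W$ with $S^2V$ by $E_{ij}=e_ie_j$. For generic $d$, equation (\ref{e:expand}) now says that $\varphi_d(v)=vv_d$ for all $v\in V$. So each $a\in\G$ contains $P_{ad}=\langle v_av_d\rangle$ for all generic $d$. These points span $v_aV$, and therefore $a=v_aV$.

Finally let $\G\neq\F$, so that $q$ is even, and let $d$ be generic. Each block $M$ through $d$ lies in a circle through $N$, so $P_{dN}$ is on $\ell_d(M)$ by Lemma~\ref{l:basic}(ii). Hence $P_{dN}=P_{dd}=\langle v_d^2\rangle$. Since squaring is semilinear, these points span $N_0$. Thus $N=N_0$.
\end{Proof}

\noindent{\bf Concluding arguments.}
If $q$ is odd, then $\G=\F$ by Lemma~\ref{l:short}. Lemma~\ref{l:coord} gives $\F\subseteq\D$, and $\D$ is the required regular dual arc.

If $q$ is even, Lemma~\ref{l:coord} places $\F$ in the dual hyperoval $\D\cup\{N_0\}$. Delete from this hyperoval one element that is not in $\F$. What remains is a dual arc of size $\theta$ which contains $\F$ and hence spans $W$. It is regular, because each of its elements has just one contact point. This proves Theorem~\ref{T:main}. \hfill$\Box$

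\end{document}
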